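\documentclass{article}
\title{An explicit Lagrangian torus fibration\\ on the negative vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Evans and Mauri showed that the 3-fold negative vertex has a
Lagrangian torus fibration whose discriminant locus is a Y-graph. We
give a short proof, based on a single equation for the symplectic
completion. In this model:
\begin{itemize}
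\item The link at infinity is fibred by two explicit functions. No
  compactification, neighbourhood theorem or almost toric geometry is
  needed.
\item The Liouville flow near the skeleton covers a gradient flow on a
  2-torus. This shows that the central fibre is homeomorphic to the
  one predicted by Gross.
\end{itemize}
\end{abstract}

\section{Introduction}

The Strominger-Yau-Zaslow conjecture \cite{SYZ} explains mirror
symmetry in terms of dual Lagrangian torus fibrations. In Gross's
topological version of this picture for 3-folds \cite{Gross}, the
singular fibres lie over a graph, and the fibre over a trivalent
vertex has Euler characteristic \(1\) or \(-1\). The local model in
the second case is the {\em negative vertex}
\[W=\{(x,y,u_1,u_2)\in\CC^2\times(\CC^*)^2\ :\ xy=1+u_1+u_2\}.\]

It is difficult to make Gross's fibration of \(W\) Lagrangian. In the
construction of Casta\~{n}o-Bernard and Matessi \cite{CBM}, the
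discriminant thickens to codimension 1 near the vertex, as Joyce
\cite{Joyce} had predicted for generic special Lagrangian fibrations.
Evans and Mauri \cite{EM} found a continuous Lagrangian torus
fibration whose discriminant is exactly a Y-graph. Their fibration
serves as the negative local model in Groman's recent reconstruction
of SYZ mirrors \cite{Groman}.

In this paper, we give a direct proof of their result (Theorem
\ref{thm:main}). We keep their strategy, which is to fibre the link at
infinity over a sphere, transport this fibration along the Liouville
flow, and take the skeleton as the last fibre. The work lies in the
following two steps, and we replace both.
\begin{itemize}
\item {\em Fibring the link.} In \cite{EM}, one compactifies \(W\) by
  a normal crossing divisor, deforms the symplectic form so that the
  divisor has a regularisation, and uses a plumbing theorem to compare
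  its neighbourhood with an almost toric 6-manifold. We instead write
  the completion of \(W\) as
  \[zw=\chi(r_0)+\chi(r_1)e^{iq_1}+\chi(r_2)e^{iq_2},\]
  where \(\chi\) is a smoothing of \(\max(r,0)\). Outside a compact
  set, one of the three terms vanishes. The extra circle symmetries
  which result give an explicit integrable system.
\item {\em Finding the skeleton.} In \cite{EM}, one computes the
  critical points of a second K\"{a}hler potential, and then recovers
  the attaching map of the top stratum, up to homotopy, from
  \(\pi_1(W)\). In our model, the angles \(q_j\) near the skeleton
  evolve by an autonomous gradient flow, and the \(r_j\) satisfy
  expanding linear equations. Modulo a circle action, the skeleton is
  therefore a graph over \(T^2\). This gives its homeomorphism type,
  and confirms the expectation in \cite{EM} that the central fibre is
  Gross's.
\end{itemize}

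Several ingredients are borrowed. Switching off monomials near
infinity is Mikhalkin's localisation \cite{Mikhalkin}, which was used
to compute skeleta by Nadler \cite{Nadler} and Zhou \cite{Zhou}, and
applied to conic bundles like \(W\) by Gammage \cite{Gammage}.
Coordinates like \((r,q)\) appear in the work of Kerr and Zharkov
\cite{KZ} on pairs-of-pants. Building the fibration on the quotient by
a circle action is standard \cite{Gross,CBM,AAK}. The gradient flow
which we meet on \(T^2\) is a weighted Kuramoto flow (see
\cite{Kuramoto}), and its potential is the robot arm function of
\cite{FS}. Our contribution is a Liouville structure in which both
steps become short calculations.

\subsection{Outline}

\begin{itemize}
\item In Section \ref{sct:setup}, we fix the definitions and the
  symplectic structure.
\item In Section \ref{sct:model}, we construct the model and compute
  its Liouville flow.
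\item In Section \ref{sct:fibration}, we write down the fibration and
  deduce the theorem from two propositions, which are proved in
  Sections \ref{sct:link} and \ref{sct:skeleton}.
\end{itemize}

\section{Definitions and setup}
\label{sct:setup}

\subsection{Lagrangian torus fibrations}

We use the definitions of \cite{EM}. A {\em stratification} of a space
\(B\) is an exhaustive filtration by closed subsets \(B_d\) such that
each \(B_d\setminus B_{d-1}\) is a smooth \(d\)-manifold, possibly
empty.

\begin{Definition}[Lagrangian torus fibration]
  A proper continuous map with connected fibres from a symplectic
  manifold to a stratified space is a {\em Lagrangian torus fibration}
  if:
  \begin{itemize}
  \item over the top stratum, it is a smooth submersion with
    Lagrangian fibres (these are tori, by the Arnold-Liouville
    theorem);
  \item every other fibre is stratified by isotropic submanifolds.
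  \end{itemize}
  The union of the lower strata of the base is the {\em discriminant
    locus}. We use the same terms for maps defined on a contact-type
  hypersurface.
\end{Definition}

\begin{Definition}[Collapsed tori]
  For a closed set \(\Gamma\subset T^2\), let \(T_\Gamma\) be the
  space obtained from \(T^2\times S^1\) by collapsing each circle
  \(\{q\}\times S^1\), \(q\in\Gamma\), to a point. If \(\Gamma\) is a
  coordinate circle then \(T_\Gamma\) is the product of a circle and a
  pinched torus. If \(\Gamma\) is the figure 8 formed by the two
  coordinate circles then \(T_\Gamma\) is the {\em Gross fibre}
  \cite[Example 2.6(4)]{Gross}.
\end{Definition}

\subsection{Affine varieties}
\label{sct:affine}

Let \(\psi\) be an exhausting strictly plurisubharmonic function on
\(W\) with compact critical locus. It determines a Liouville form
\(\lambda=-d\psi\circ J\), a symplectic form \(\omega=d\lambda\), and
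a Liouville field \(Z=\nabla\psi\) with \(\iota_Z\omega=\lambda\). The
flow \(\phi_t\) of \(Z\) satisfies \(\phi_t^*\lambda=e^t\lambda\). The
{\em completion} \(\overline{W}\) is obtained by attaching a
cylindrical end to a large sublevel set of \(\psi\). Its {\em
  skeleton} is the set of points whose forward trajectory is bounded.

As in \cite{EM}, the fibration will be defined on \(\overline{W}\). We
are free to choose \(\psi\), by the following result.

\begin{thm}[Eliashberg-Gromov {\cite[Theorem 1.4.A]{EG}}]
  If two exhausting strictly plurisubharmonic functions on a complex
  manifold both have complete gradient flow, then the symplectic
  manifolds they define are symplectomorphic.
\end{thm}

Indeed, composing \(\psi\) with a sufficiently convex function, equal
to the identity below a large level, makes the flow complete
\cite[Section 2]{SS} and so realises \(\overline{W}\). Hence the
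symplectic manifold \(\overline{W}\) is independent of \(\psi\). It is
also symplectomorphic to \(W\) itself with the flat K\"{a}hler form of
\(\CC^2\times(\CC^*)^2\), because the potential
\(\psi_0=\frac12(|x|^2+|y|^2+\log^2|u_1|+\log^2|u_2|)\) satisfies
\(|\nabla\psi_0|^2\leq2\psi_0\) and so has complete gradient flow.

\section{The negative vertex}

\subsection{A model for the completion}
\label{sct:model}

Throughout, the index \(j\) runs over \(0,1,2\). Set
\[(c_0,c_1,c_2)=\left(\tfrac35,\tfrac15,\tfrac15\right),\qquad
  \delta=\tfrac1{20}.\]
Fix a smooth convex function \(\chi\colon\RR\to\RR\) with
\(\chi(r)=0\) for \(r\leq-\delta\) and \(\chi(r)=r\) for
\(r\geq\delta\). Note that \(\chi\geq0\) and \(0\leq\chi'\leq1\).

Let \(A\) be the 10-manifold with coordinates \(z,w\in\CC\),
\(r=(r_0,r_1,r_2)\in\RR^3\), \(q_0\in\RR\) and
\(q_1,q_2\in\RR/2\pi\ZZ\). Equip it with
\[\lambda=\Im(\bar z\,dz+\bar w\,dw)+\sum(r_j-c_j)\,dq_j,\qquad
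  \omega=d\lambda,\]
and with the functions
\begin{gather*}
  \rho=\tfrac12(|z|^2+|w|^2),\qquad \mu=\tfrac12(|z|^2-|w|^2),\qquad
  N=\rho+\sum r_j,\\
  p=\sum\chi(r_j)e^{iq_j},\qquad g=zw-p.
\end{gather*}
The Hamiltonian \(N\) generates the free and proper \(\RR\)-action
which multiplies \(z\) and \(w\) by \(e^{it/2}\) and adds \(t\) to
each \(q_j\). This action preserves \(\lambda\) and multiplies \(g\)
by \(e^{it}\). Our model is
\[V=\{g=0,\ N=1\}/\RR\ \cong\ \{g=0,\ N=1,\ q_0=0\}.\]
We keep \(q_0\) only to make the formulae symmetric, and we write
\[q=(q_1-q_0,q_2-q_0)\colon V\to T^2.\]

\begin{lem}\label{lma:flow}
  The form \(\lambda\) descends to a Liouville form on the 6-manifold
  \(V\). Its Liouville field \(Z\) is induced by
  \begin{equation}\label{eq:Z}
    \begin{aligned}
      \dot z&=\tfrac12(z-m\bar w),&
      \dot r_j&=r_j-c_j+\chi(r_j)\Re(me^{-iq_j}),\\
      \dot w&=\tfrac12(w-m\bar z),&
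      \dot q_j&=\chi'(r_j)\Im(me^{-iq_j}),
    \end{aligned}
  \end{equation}
  where
  \[m=\frac1D\sum\big(\chi(r_j)-(r_j-c_j)\chi'(r_j)\big)e^{iq_j},
    \qquad D=\rho+\sum\chi(r_j)\chi'(r_j).\]
  The flow \(\phi_t\) of \(Z\) is complete, and
  \begin{equation}\label{eq:out}
    \dot r_j\leq-\delta\quad\text{whenever}\quad r_j\leq\delta.
  \end{equation}
\end{lem}
\begin{proof}
  Since \(\chi(r)\chi'(r)\geq r-\delta\), we have
  \(D\geq1-3\delta>\frac12\) on \(\{N=1\}\). For \(\kappa\in\CC\), let
  \(X_\kappa\) be the vector field on \(A\) given by
  \begin{align*}
    \dot z&=\tfrac12\kappa\bar w,&
    \dot r_j&=-\chi(r_j)\Re(\kappa e^{-iq_j}),\\
    \dot w&=\tfrac12\kappa\bar z,&
    \dot q_j&=-\chi'(r_j)\Im(\kappa e^{-iq_j}).
  \end{align*}
  Substituting, we find
  \[\iota_{X_\kappa}\omega=\Im(\bar\kappa\,dg),\qquad
    dg(X_\kappa)=\kappa D,\qquad dN(X_\kappa)=\Re(\kappa\bar g).\]
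  By the first two identities, \(\{g=0\}\) is smooth near \(\{N=1\}\),
  and its symplectic orthogonal, which consists of the \(X_\kappa\),
  is transverse to it. So it is symplectic there, and \(V\) is its
  symplectic reduction. The form \(\lambda\) descends because its
  value on the generator of the action is \(N-1\).

  The Liouville field of \(A\) is
  \(Z_0=(\frac z2,\frac w2,r-c,0)\). It satisfies \(dN(Z_0)=N-1\), and
  \(dg(Z_0)=Dm\) along \(\{g=0\}\). Hence \(Z_0-X_m\) is the Liouville
  field of \(\{g=0\}\), and it is tangent to \(\{N=1\}\). This is
  Equation \eqref{eq:Z}.

  The function \(\chi(r)-(r-c_j)\chi'(r)\) has derivative
  \((c_j-r)\chi''(r)\geq0\), so it increases from \(0\) to \(c_j\).
  Therefore \(|m|\leq1/D\leq2\). If \(r_j\leq\delta\), we get
  \(\dot r_j\leq\delta-\frac15+2\delta=-\delta\). In general,
  \(|\dot r_j|\leq3|r_j|+1\). As \(r\colon V\to\RR^3\) is proper, the
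  flow is complete.
\end{proof}

Consider the compact set
\[K=\{r_0,r_1,r_2\geq\delta\}\subset V.\]
By \eqref{eq:out}, every backward trajectory enters the interior
\(K^\circ\) and stays there. Also by \eqref{eq:out}, some \(r_j\)
tends to \(-\infty\) along any forward trajectory which leaves \(K\).
The skeleton of \(V\) is therefore the nested intersection
\[\Sigma=\bigcap_{t\geq0}\phi_{-t}(K).\]

\begin{lem}\label{lma:completion}
  The Liouville manifold \(V\) is the completion of \(W\) for the
  potential
  \[\psi=\log S-\tfrac15\log|u_1u_2|,\qquad
    S=1+|u_1|+|u_2|+\tfrac12(|x|^2+|y|^2).\]
\end{lem}
\begin{proof}
  In the local coordinates \(x,y,\sqrt{u_1},\sqrt{u_2}\), the function
  \(\psi\) is a Fubini-Study potential plus a pluriharmonic function,
  so it is strictly plurisubharmonic. Put \(u_0=1\) and
  \[z=x/\sqrt S,\qquad w=y/\sqrt S,\qquad r_je^{iq_j}=u_j/S\quad
    (r_j>0,\ q_0=0).\]
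  This identifies \(W\) with
  \[\left\{zw=\sum r_je^{iq_j},\ N=1,\ q_0=0,\ r_j>0\right\}\subset A.\]
  We have \(\psi=-\sum c_j\log r_j\), which is exhausting. For a
  function of the moduli of complex coordinates \(\xi\), the form
  \(-d\psi\circ J\) is
  \(\sum_\xi|\xi|\frac{\partial\psi}{\partial|\xi|}\,d\arg\xi\). Here
  this gives \(-d\psi\circ J=\lambda|_W\).

  Thus \(W\) and \(V\) share the subset \(K\), with the same Liouville
  form. The calculation in Lemma \ref{lma:flow} applies to \(W\) with
  \(\chi(r)=r\), so \eqref{eq:out} holds on \(W\) too. In particular,
  the critical points of \(\psi\) lie in \(K\), and every backward
  trajectory in \(\overline{W}\) enters \(K^\circ\) and stays there.
  Flowing backwards into \(K^\circ\) in one of \(\overline{W}\),
  \(V\), and forwards for the same time in the other, gives mutually
  inverse diffeomorphisms which preserve the Liouville forms.
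\end{proof}

The Hamiltonian \(2\mu\) generates the circle action
\((z,w)\mapsto(e^{it}z,e^{-it}w)\) on \(V\), which preserves
\(\lambda\). On \(\CC^2\), the quotient map for this action is
\((\mu,zw)\colon\CC^2\to\RR\times\CC\). It is a submersion away from
the origin, and \(\rho^2=\mu^2+|zw|^2\). Hence \((\mu,r,q)\)
identifies \(V/S^1\) with the subset of \(\RR\times\RR^3\times T^2\)
where
\begin{equation}\label{eq:E}
  E:=\sum r_j+\sqrt{\mu^2+|p|^2}=1.
\end{equation}
The action is free except at the fixed points, which are given by
\(\mu=p=0\).

\begin{lem}\label{lma:collapse}
  Let \(L\subset V\cap\{\mu=0\}\) be a compact \(S^1\)-invariant set
  such that \(q\colon L/S^1\to T^2\) is bijective. Then \(L\) is
  homeomorphic to \(T_\Gamma\), where \(\Gamma\) is the image of the
  fixed points in \(L\).
\end{lem}
\begin{proof}
  By compactness, \(L/S^1\to T^2\) is a homeomorphism. So on \(L\),
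  with \(q_0=0\), both \(r\) and \(p\) are continuous functions of
  \(q\). The formulae
  \begin{equation}\label{eq:param}
    z=e^{it}|p|^{1/2},\qquad w=e^{-it}p\,|p|^{-1/2}
    \qquad(z=w=0\text{ if }p=0)
  \end{equation}
  define a continuous surjection \(T^2\times S^1\to L\), which
  identifies exactly the points of each circle over \(\Gamma\).
\end{proof}

\subsection{The fibration}
\label{sct:fibration}

Fix a smooth convex function \(\beta\colon\RR\to\RR\) with
\(\beta(r)=r^2\) for \(r\leq-\frac12\) and \(\beta(r)=0\) for
\(r\geq-\delta\). With \(\zeta=e^{2\pi i/3}\), set
\[H=\sum\beta(r_j),\qquad \tau=r_0+\zeta r_1+\zeta^2r_2,\qquad
  M=\{H=3\}\subset V.\]
The set \(\{H\leq3\}\) is compact. By \eqref{eq:out}, we have
\(dH(Z)>0\) wherever \(H>0\). Along a trajectory outside \(\Sigma\),
the function \(H\) is initially zero and tends to infinity. So each
such trajectory crosses \(M\) exactly once, transversely, and
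\begin{equation}\label{eq:cone}
  \RR\times M\to V\setminus\Sigma,\qquad (t,\xi)\mapsto\phi_t(\xi)
\end{equation}
is a diffeomorphism. The hypersurface \(M\) is our link at infinity.

\begin{Proposition}\label{prp:link}
  On \(M\) we have \(|\mu|\leq4\), with equality exactly where
  \(\tau=0\). The map
  \[f\colon M\to S^2\subset\RR\times\CC,\qquad
    f=\tfrac14\left(\mu,\ \sqrt{16-\mu^2}\,e^{i\arg\tau}\right)\]
  is a smooth Lagrangian torus fibration. Its discriminant locus
  consists of the three points \((0,-\zeta^j)\), and the fibre over
  each of them is the product of a circle and a pinched torus.
\end{Proposition}

\begin{Proposition}\label{prp:skeleton}
  The skeleton \(\Sigma\) is homeomorphic to the Gross fibre. It is
  stratified by isotropic submanifolds: a point, two open arcs and an
  open solid torus.
\end{Proposition}

\begin{thm}\label{thm:main}
  There is a Lagrangian torus fibration \(F\) of the negative vertex
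  \(\overline{W}\) over the open 3-ball \(\RR^3\) whose discriminant
  locus is a Y-graph, made of three rays from the origin. The fibre
  \(F^{-1}(0)\) is homeomorphic to the Gross fibre. In particular, it
  is the result of attaching a solid torus to \(S^1\vee S^1\) along a
  map \(\varphi\colon\partial D^2\times S^1\to S^1\vee S^1\) whose
  effect on fundamental groups is
  \[\varphi_*\colon\ZZ^2\to\langle a,b\rangle,\qquad
    \varphi_*(1,0)=aba^{-1}b^{-1},\qquad\varphi_*(0,1)=1.\]
\end{thm}
\begin{proof}
  Identify \(\overline{W}\) with \(V\) by Lemma \ref{lma:completion}.
  Using \eqref{eq:cone}, define
  \[F(\phi_t(\xi))=e^tf(\xi)\quad\text{for }\xi\in M,\qquad
    F(\Sigma)=0.\]
  This is smooth away from \(\Sigma\). For each \(t\), the set
  \(\{|F|\leq e^t\}=\phi_t(\{H\leq3\})\) is a compact neighbourhood of
  \(\Sigma\), so \(F\) is continuous and proper. The flow \(\phi_t\)
  rescales \(\omega\) and carries the fibres of \(f\) to the fibres of
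  \(F\) other than \(\Sigma\). By Propositions \ref{prp:link} and
  \ref{prp:skeleton}, \(F\) is a Lagrangian torus fibration whose
  discriminant is the cone on three points and whose central fibre is
  the Gross fibre.

  Finally, \(T^2\) is obtained by attaching a disc \(D^2\) to the
  figure 8 along \(aba^{-1}b^{-1}\). So the Gross fibre is obtained by
  attaching \(D^2\times S^1\) along the composite of this loop with
  the projection \(\partial D^2\times S^1\to\partial D^2\).
\end{proof}

\subsection{Proof of Proposition \ref{prp:link}}
\label{sct:link}

Let \(\Pi=\{r\in\RR^3:\sum\beta(r_j)=3\}\). Along each line parallel
to \((1,1,1)\), the function \(\sum\beta(r_j)\) falls from \(\infty\)
to \(0\), with negative derivative while it is positive. Hence
\(\tau\colon\Pi\to\CC\) is a diffeomorphism. Write
\(\tau=se^{i\theta}\) with \(s\geq0\). The point with \(s=0\) is
\((-1,-1,-1)\). By \eqref{eq:E}, \(M/S^1\) is the locus \(E=1\) in
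\(\RR\times\Pi\times T^2\). The next lemma lets us solve this equation
for \(s\).

\begin{lem}\label{lma:monotone}
  For fixed \(\mu,\theta,q\), the function \(E\) increases strictly
  from \(|\mu|-3\) to \(\infty\) as \(s\) runs over \([0,\infty)\).
  Moreover, \(\partial E/\partial s>0\) wherever \(s>0\) and
  \((\mu,p)\neq0\).
\end{lem}
\begin{proof}
  For fixed \(\theta\) we have \(r_j=sv_j+\sigma(s)\), where \(v\) is
  a nonzero constant vector with \(\sum v_j=0\). The formula for \(E\)
  is symmetric in the indices, so we may relabel them to get
  \(v_0\leq v_1\leq v_2\). Then \(r_0\leq r_1\leq r_2\), and
  \(r_0\leq-1\) because \(\sum\beta(r_j)=3\).

  Let \(s>0\), and write \(r_j'=v_j+\sigma'\) for the derivative in
  \(s\). The numbers \(e_j=-\beta'(r_j)\) satisfy
  \(e_0\geq e_1\geq e_2\geq0\) and \(e_0>e_2\). Differentiating the
  equation of \(\Pi\) gives \(\sum e_jr_j'=0\), so
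  \[\sigma'\sum e_j=-\sum e_jv_j=(e_1-e_0)v_0+(e_1-e_2)v_2>0.\]
  Thus \(\sigma'>0\) and \(r_2'>0\). Where
  \(R=\sqrt{\mu^2+|p|^2}\) is nonzero,
  \[\frac{\partial E}{\partial s}=\sum r_j'
    +\sum\chi'(r_j)\,r_j'\,\frac{\Re(\bar pe^{iq_j})}{R}.\]
  In the second sum, the term \(j=0\) vanishes. The term \(j=2\) is
  nonnegative, because
  \(\Re(\bar pe^{iq_2})\geq\chi(r_2)-\chi(r_1)\geq0\). There are two
  cases for the term \(j=1\):
  \begin{itemize}
  \item If \(r_1\leq-\delta\), it vanishes, so
    \(\partial E/\partial s\geq3\sigma'\).
  \item If \(r_1>-\delta\), then \(e_1=e_2=0\), so \(0=r_0'\leq r_1'\).
    The term is at least \(-r_1'\), so
    \(\partial E/\partial s\geq r_2'\).
  \end{itemize}
  Hence \(\partial E/\partial s\geq\min(3\sigma',r_2')>0\). This
  proves strict monotonicity for \(\mu\neq0\). The bound is
  independent of \(\mu\), so integrating it and letting \(\mu\to0\)
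  proves strict monotonicity for \(\mu=0\).

  At \(s=0\) we have \(p=0\), so \(E=|\mu|-3\). As \(s\to\infty\), we
  have \(r_2-r_0\to\infty\) and \(r_j\geq-\sqrt3\), so
  \(E\geq\sum r_j\to\infty\).
\end{proof}

It follows that \(|\mu|\leq4\) on \(M\), with equality exactly where
\(s=0\). So \(f\) is well-defined and continuous. We now examine its
fibres.

{\bf Away from the poles.} Where \(|\mu|<4\), the map \(f\) is
\((\mu,\theta)\) in cylindrical coordinates on \(S^2\). By Lemma
\ref{lma:monotone}, each of these fibres contains exactly one
\(S^1\)-orbit over each \(q\in T^2\), and so is connected. By the same
lemma and the implicit function theorem, \((\mu,\theta,q)\) are local
coordinates on \(M/S^1\) away from the fixed points. So \(f\) is a
submersion there.

The Hamiltonian vector field of \(H\) on \(A\) is
\(\sum\beta'(r_j)\,\partial/\partial q_j\). Since \(\beta'\chi=0\), it
annihilates \(g\), and therefore induces the Hamiltonian vector field
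of \(H\) on \(V\). It also annihilates \(\mu\) and \(r\). The circle
action generated by \(2\mu\) preserves \(r\) as well. Hence \(H\),
\(\mu\) and \(\theta\) Poisson commute on \(V\), and the fibres of
\(f\) are Lagrangian away from the fixed points.

{\bf The singular fibres.} At a fixed point in \(M\), we have
\(\mu=p=0\) and \(\sum r_j=1\). Order the indices as in the proof of
Lemma \ref{lma:monotone}. Then \(\chi(r_0)=0\) and \(r_2\geq1\), so
\(p=0\) forces \(r_1=r_2\) and \(q_1-q_2=\pi\). Conversely, if
\(v_1=v_2\) and \(q_1-q_2=\pi\), then \(p=0\) for all \(s\).

Undoing the relabelling, the condition \(v_0<v_1=v_2\) says that
\(e^{i\theta}=-\zeta^j\) for some \(j\). So the fixed points form one
circle in each of the three fibres \(f^{-1}(0,-\zeta^j)\). This circle
lies over \(\{q_k-q_l=\pi\}\), where \(\{j,k,l\}=\{0,1,2\}\). By Lemma
\ref{lma:collapse}, each of these fibres is the product of a circle
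and a pinched torus. Its strata are the fixed circle and its
Lagrangian complement.

{\bf The poles.} Near \(\{|\mu|=4\}\subset M\), all the \(r_j\) are
close to \(-1\), so \(zw=0\). Suppose that \(\mu>0\); the other case
is symmetric. Then \(w=0\), and \((\tau,q,\arg z)\) are coordinates on
\(M\). From \(\sum r_j^2=3\) and \(\sum r_j=1-\mu\) we get
\[2|\tau|^2=3\sum r_j^2-\left(\sum r_j\right)^2=(4-\mu)(2+\mu).\]
So \(\mu\) is a smooth function of \(\tau\), and
\[f=\frac14\left(\mu,\ \tau\sqrt{\frac{2(4+\mu)}{2+\mu}}\right)\]
is a smooth submersion near the polar fibre. That fibre is a 3-torus
on which \(w=0\) and \(r\) and \(|z|\) are constant, so it is
Lagrangian. \qed

\subsection{Proof of Proposition \ref{prp:skeleton}}
\label{sct:skeleton}

On \(K\) we have \(\chi(r_j)=r_j\), so \(D=1\) and
\(m=\sum c_je^{iq_j}\). The point is that \(m\) now depends only on
the angles. Equation \eqref{eq:Z} gives
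\begin{align}
  \dot q_j&=\Im(me^{-iq_j}),\label{eq:q}\\
  \dot r_j&=k_j(q)\,r_j-c_j,\qquad
  k_j=\sum_lc_l\big(1+\cos(q_l-q_j)\big)\geq2c_j,\label{eq:r}\\
  \dot\mu&=\mu,\qquad
  \dot\rho=\rho-\Re(m\bar z\bar w)\geq(1-|m|)\rho.\label{eq:rho}
\end{align}
Let \(h=|m|^2\). Equation \eqref{eq:q} says that
\(\dot q_j=\frac1{2c_j}\partial h/\partial q_j\). It therefore defines
the upward gradient flow \(\gamma_t\) of \(h\) on \(T^2\), for the
quotient of the metric \(\sum2c_j\,dq_j^2\) by simultaneous
translation of the angles. On \(K\), the map \(q\) intertwines
\(\phi_t\) and \(\gamma_t\).

\begin{lem}\label{lma:morse}
  The function \(h\colon T^2\to\RR\) is Morse, with one maximum, two
  saddles and one minimum. If \(\Delta\) is the stable manifold of the
  maximum and \(\Gamma=T^2\setminus\Delta\), then \((T^2,\Gamma)\) is
  homeomorphic to the torus with its standard figure 8, and
  \(|m|\leq\frac35\) on \(\Gamma\).
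\end{lem}
\begin{proof}
  Since \(|m|\geq\frac15\), a point is critical exactly when all the
  \(e^{iq_j}\) are real multiples of \(m\), that is when
  \(q\in\{0,\pi\}^2\). With \(q_0=0\), we have
  \[25h=11+6\cos q_1+6\cos q_2+2\cos(q_1-q_2).\]
  At the critical point with \(e^{iq_j}=\epsilon_j=\pm1\), the Hessian
  determinant of \(25h\) is
  \(12\epsilon_1\epsilon_2(3+\epsilon_1+\epsilon_2)\neq0\). So there
  is a maximum at \((0,0)\), two saddles with \(|m|=\frac35\), and a
  minimum at \((\pi,\pi)\).

  The set \(\Gamma\) consists of the minimum and the stable arcs of
  the saddles, so \(|m|\leq\frac35\) on it. The saddles have the same
  height, so both ends of each arc tend to the minimum. Thus
  \(\Gamma\) is a wedge of two circles, whose complement \(\Delta\) is
  an open disc. Cutting along \(\Gamma\) presents \(T^2\) as a square
  with its sides glued in pairs, and the only such gluing which gives
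  a torus is the standard one.
\end{proof}

\begin{lem}\label{lma:graph}
  We have \(\mu=0\) on \(\Sigma\). The map
  \(q\colon\Sigma/S^1\to T^2\) is bijective, and the fixed points in
  \(\Sigma\) are exactly the points over \(\Gamma\).
\end{lem}
\begin{proof}
  Trajectories in \(\Sigma\) stay in the compact set \(K\), so
  \(\dot\mu=\mu\) forces \(\mu=0\). If two points of \(\Sigma\) have
  the same \(q\), then by \eqref{eq:r} the difference \(d\) of their
  \(r_j\)-coordinates satisfies \(\dot d=k_jd\). Since
  \(k_j\geq\frac25\) and \(d\) is bounded, \(d=0\). The two points
  thus have the same \((\mu,r,q)\), and lie in the same \(S^1\)-orbit.

  For any \(q\in T^2\), we can solve \eqref{eq:E} by taking \(\mu=0\)
  and all \(r_j\) equal to \((3+|\sum e^{iq_l}|)^{-1}\geq\frac16\). So
  \(q(K)=T^2\). As \(K\) is invariant under the backward flow,
  \(q(\phi_{-t}(K))=\gamma_{-t}(T^2)=T^2\) for all \(t\geq0\). These
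  compact sets are nested, so \(q(\Sigma)=T^2\).

  A trajectory in \(\Sigma\) over \(\Gamma\) satisfies
  \(\dot\rho\geq\frac25\rho\) by \eqref{eq:rho}, so \(\rho=0\) and it
  consists of fixed points. On the other hand, the fixed points in
  \(\Sigma\) form a compact flow-invariant set. If one of them lay
  over \(\Delta\), then another would lie over \((0,0)\). This is
  impossible, because there \(|p|=\sum r_j>0\).
\end{proof}

By Lemmas \ref{lma:collapse}, \ref{lma:morse} and \ref{lma:graph},
\(\Sigma\) is homeomorphic to the Gross fibre. We stratify it by the
preimages of the stable manifolds \(C\subset T^2\) of \(\gamma_t\). It
remains to check that these strata are smooth and isotropic.

Write \(r(q)\) for the value of \(r\) at the points of \(\Sigma\) over
\(q\). Equations \eqref{eq:q} and \eqref{eq:r} define a flow on all of
\(T^2\times\RR^3\), with one equilibrium over each critical point of
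\(h\). The linearisation there is block triangular: one block is the
linearisation of the gradient field, and the other is
\(\operatorname{diag}(k_j)\), which is positive. So the equilibrium is
hyperbolic, and its stable manifold is smooth and has the same
dimension as the corresponding \(C\). This stable manifold is the
graph of \(r(q)\) over \(C\), since \(r(q)\) is continuous and gives
the only bounded solution of \eqref{eq:r}. It has no tangent vectors
in the \(\RR^3\) direction, because the flow expands such vectors.
Hence \(r(q)\) is smooth on \(C\).

The strata over \(\Gamma\), on which \(z=w=0\), are therefore a point
and two smooth arcs. These are isotropic for dimensional reasons. The
stratum over \(\Delta\) is a copy of \(\Delta\times S^1\), smoothly
embedded by \eqref{eq:param}. On it, \(\lambda\) is \(S^1\)-invariant
and takes the value \(2\mu=0\) on the generator of the action. So
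\(\lambda\) is the pullback of a 1-form \(\eta\) on \(\Delta\), which
satisfies \(\gamma_t^*\eta=e^t\eta\). As \(t\to\infty\), each point of
\(\Delta\) converges to the maximum and \(d\gamma_t\to0\). Thus
\(\eta=e^{-t}\gamma_t^*\eta\to0\), so \(\eta=0\) and the stratum is
Lagrangian. \qed

\end{document}
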